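\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\nabla}
\newcommand{\bT}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title{Complete generalized K\"ahler-Ricci solitons of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete four-dimensional generalized K\"ahler-Ricci solitons of rank one with nonzero Poisson tensor, with no assumption on the curvature, the topology or the isometry group. This removes the lower Ricci bound and the finite type hypothesis from a theorem of Streets and Ustinovskiy. Together with the hyperK\"ahler metrics, these are exactly the solitons with nonzero Poisson tensor which satisfy the dilaton equation of string theory. The main tool is a covering theorem for three-manifolds with a superharmonic conformal factor.
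\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steady solitons are the natural models for the long-time behavior of geometric flows, and since pointed limits need not be compact, one wants to know all the complete ones. For flows with torsion, a soliton consists of a metric $g$, a closed three-form $H$ and a function $f$ with
\begin{equation}\label{e:soliton}
\Rc-\tfrac14H^2+\N^2f=0,\qquad d^*H+i_{\N f}H=0 .
\end{equation}
These equations force
\[
\lambda:=R-\tfrac1{12}|H|^2+2\Delta f-|\N f|^2
\]
to be constant. The condition $\lambda=0$ is the \emph{dilaton equation}. It is the remaining Euler-Lagrange equation of the string effective action \cite{CFMP,GFS}.

When $H$ is the torsion of a generalized K\"ahler (GK) structure $(g,I,J)$, a solution of \eqref{e:soliton} is called a \emph{GK soliton}. It carries a Poisson tensor $\sigma=\frac12[I,J]g^{-1}$ and two canonical Killing fields. The dimension of their span at a generic point is the \emph{rank}. Streets and Ustinovskiy \cite{SU} described four-dimensional solitons of rank one locally by an extension of the Gibbons-Hawking ansatz, and constructed complete examples. In \cite[Theorem 1.4]{SU} they classified the complete solitons with $\sigma\not\equiv0$ under three hypotheses:
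\[
\dim\Isom(g)\le1,\qquad \Rc\ \text{is bounded below},\qquad \dim H^*(M,\R)<\infty .
\]
They expected the Ricci bound to be unnecessary \cite[Remark 1.5]{SU}. Later Apostolov, Barbaro, Streets and Ustinovskiy \cite{ABSU} related solitons of rank two to toric K\"ahler-Ricci solitons, referring to \cite{SU} for rank one. For hyperK\"ahler four-manifolds with a tri-Hamiltonian circle action, the classification is due to Bielawski \cite{Bi} in finite topological type and to Swann \cite{Sw} in general.

In this paper we remove the second and third hypotheses. We also replace the first by the weaker condition $\lambda=0$, which turns out to be equivalent to the rank being at most one.

To state the results, let $g_E$ be the flat metric on $\C^2$, with coordinates $x=(z,w)$. For $a>0$ and $b\ge0$ consider the Killing field
\[
\xi=(iaz,\,ibw)\quad\text{if }b>0,\qquad\qquad \xi=(iaz,\,i)\quad\text{if }b=0 .
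\]
On $E=\{\xi\ne0\}$ put
\begin{equation}\label{e:fk}
f=-\log|\xi|^2,\qquad k=|\xi|^2g_E-\xi^\flat\otimes\xi^\flat .
\end{equation}
Then $k$ is a Riemannian metric on each three-dimensional transversal to $\xi$. A positive $\xi$-invariant harmonic function $U$ determines locally a GK soliton with
\begin{equation}\label{e:ansatz}
g=e^{f}\bigl(Uk+U^{-1}\eta^2\bigr),\qquad d\eta=*_kdU ,
\end{equation}
where $\eta$ is a connection form over the transversal. The complex structures are given in \S\ref{ss:flat}. If $y$ is an orbit of $\xi$ in $E$, parametrized once by the flow, let $|y|$ be its distance from the origin and put
\[
G_y(x)=\frac1{2\pi}\int\frac{dt}{|x-y(t)|^2}.
\]
We consider three types of data. In each of them $c\ge0$ is a constant.
\begin{enumerate}
\item[(i)] Here $(a,b)=(1,0)$, and $Z$ is a set of orbits, nonempty if $c=0$. We take
\[
U=c+\sum_{y\in Z}G_y,\qquad\text{where}\quad\sum_{y\in Z}(1+|y|)^{-1}<\infty .
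\]
\item[(ii)] Here $a,b$ are coprime positive integers, $n$ is a positive integer prime to $ab$, and $Z$ is a nonempty set of free orbits of the circle generated by $\xi$. We take
\[
U=c+\frac{n}{ab\,|x|^2}+\sum_{y\in Z}G_y,\qquad\text{where}\quad\sum_{y\in Z}(1+|y|)^{-2}<\infty .
\]
\item[(iii)] Here $a,b$ are positive real numbers, $Z=\emptyset$, and $U=c+(ab\,|x|^2)^{-1}$.
\end{enumerate}

\begin{thm}\label{t:exist}
For each datum of type (i), (ii) or (iii) there is a complete simply connected GK soliton $M^4$ of rank one, unique up to isomorphism, which is locally given by \eqref{e:ansatz} on a dense open set. If $Z=\emptyset$, then $M$ is diffeomorphic to $\R^4$ in type (i) and to $S^3\times\R$ in type (iii). Otherwise $b_2(M)=\#Z-1$ in type (i) and $b_2(M)=\#Z$ in type (ii).
\end{thm}

Our main result is that there are no others.

\begin{thm}\label{t:main}
Let $(M^4,g,I,J,f)$ be a complete simply connected GK soliton with $\sigma\not\equiv0$. The following are equivalent.
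\begin{enumerate}
\item $\lambda=0$.
\item The rank is at most one.
\item Either $f$ is constant and $I,J$ are parallel, so that $g$ is hyperK\"ahler, or $M$ is one of the solitons of Theorem \ref{t:exist}. The latter is meant up to scaling $g$, adding a constant to $f$, and the operations $I\leftrightarrow J$ and $J\mapsto-J$.
\end{enumerate}
\end{thm}

In the setting of \cite[Theorem 1.4]{SU} this gives the following.

\begin{cor}\label{c:isom}
Let $(M^4,g,I,J,f)$ be a complete GK soliton with $\sigma\not\equiv0$ and $\dim\Isom(g)\le1$. Then either $g$ is hyperK\"ahler or, up to the same operations, $M$ is the quotient by a finite cyclic group of a soliton of type (i) or (ii) with $Z\ne\emptyset$.
\end{cor}

\begin{rmk}\label{r:intro}\leavevmode
\begin{enumerate}
\item The examples with a circle action and finite $Z$ are those of \cite[Theorem 1.2]{SU}, and \cite[Remark 1.5]{SU} notes that convergent infinite sums may be used as well. The new content of our results is that the list is exhaustive.
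\item Neither of the two discarded hypotheses follows from completeness in rank one. Infinite $Z$ gives $b_2=\infty$. In type (i) with $c=0$ and $Z$ finite, even the scalar curvature is unbounded below (Remark \ref{r:scalar}).
\item To classify the solitons with $\lambda=0$ it is enough to assume that $I$ and $J$ induce the same orientation. If then $\sigma\equiv0$, we have $I=\pm J$, $H=0$ and $\lambda=-R-|\N f|^2$. Since $R\ge0$ by \cite[Corollary 2.5]{Ch}, the metric is Ricci-flat K\"ahler.
\item We do not classify the solitons with $\lambda\ne0$, which have rank two. By \cite{ABSU}, their classification includes that of the complete toric steady K\"ahler-Ricci solitons on surfaces, which is posed there as an open question.
\end{enumerate}
\end{rmk}

The central difficulty is to show that the locally defined moment map identifies the orbit space with the whole of its target. Bielawski's argument uses the theory of conformally flat manifolds. The argument of \cite[Proposition 5.6]{SU} uses a Cheng-Yau estimate, which needs the Ricci bound and needs the fixed points not to accumulate in the target. We use instead Theorem \ref{t:cover}, a purely three-dimensional statement which needs neither. Its proof starts from a lower bound for a Bakry-\'Emery tensor of the conformal metric, a device we take from Catino, Mastrolia and Roncoroni \cite{CMR}. They prove completeness of the conformal metric from that of the background, whereas we need the reverse implication. We obtain it from an $L^4$ gradient bound and Morrey's inequality.

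In \S\ref{s:back} we recall the local theory. In \S\ref{s:sol} we relate $\lambda$ to the rank and derive \eqref{e:ansatz}. Passing to flat four-space is an idea of \cite[\S6]{SU}. The form \eqref{e:ansatz} is the T-dual along $\xi$ of the five-brane metric $Ug_E$ of \cite{CHS}, in line with \cite[Remark 3.4]{SU}, although we make no use of this. In \S\ref{s:compl} we prove the covering theorem and show that $U$ is a positive superharmonic function on all of $\C^2$. The theorems are proved in \S\ref{s:constr}.

\section{Background}\label{s:back}

All manifolds are connected. The facts in this section are taken from \cite[\S\S2--4]{SU}.

\subsection{Generalized K\"ahler structures}
A GK structure is a metric $g$ with two orthogonal complex structures $I,J$ such that $H:=-d^c_I\omega_I=d^c_J\omega_J$ is closed. Then $I$ and $J$ are parallel for the connections $\N\pm\frac12g^{-1}H$, one for each sign.

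Let $\dim M=4$ and $\sigma\not\equiv0$. Put $p=-\frac14\tr IJ$ and $K=\frac12[I,J]$. Then
\[
K=-JI-p,\qquad K^2=-(1-p^2).
\]
The tensor $\sigma$ is the real part of an $I$-holomorphic bivector $\sigma_I$, whose norm is a constant multiple of $\sqrt{1-p^2}$. Its zero set is the complex curve $\bT=\bT_+\sqcup\bT_-$, where $\bT_\pm=\{p=\pm1\}=\{I=\pm J\}$.

On $M_0=M\setminus\bT$ define $\Omega$ by $\Omega(K\cdot,\cdot)=g$. The tensors $\Omega$, $I\Omega=\Omega(I\cdot,\cdot)$ and $J\Omega=\Omega(J\cdot,\cdot)$ are symplectic forms, and $\Omega^2$ is a constant multiple of $(1-p^2)^{-1}dV_g$. The form $\Omega_I=\Omega-iI\Omega$ is holomorphic and is a constant multiple of $\sigma_I^{-1}$. Likewise $\Omega_J=\Omega-iJ\Omega$ is $J$-holomorphic. The Lee form $\theta$, defined by $d\omega_I=\theta\wedge\omega_I$, equals $-*H$. Thus $\divg\theta^\sharp=0$ and $|H|^2=6|\theta|^2$. Moreover
\begin{equation}\label{e:Lee}
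2\,i_{\theta^\sharp}\Omega=d\Phi,\qquad \Phi=\log\frac{1-p}{1+p}.
\end{equation}

On a soliton put
\[
V_I=\tfrac12(\theta^\sharp-\N f),\qquad V_J=-\tfrac12(\theta^\sharp+\N f),\qquad X_I=IV_I,\qquad X_J=JV_J .
\]
The fields $V_I,V_J$ preserve $\Omega$, and the canonical Killing fields $X_I,X_J$ preserve $(g,I,J)$. See \cite[Propositions 4.1, 4.8]{SU} and \cite[Proposition 2.6]{ABSU}. Killing fields which are pointwise dependent are dependent over $\R$. So in rank one $X_I$ and $X_J$ are constant multiples of a single field $X$. In rank zero $\theta=0$ and $df=0$, so $I,J$ are parallel and $g$ is hyperK\"ahler.

\subsection{The Gibbons-Hawking ansatz}
Let $X$ preserve $(g,I,J)$. On $M_0$ define locally $\mu=(\mu_1,\mu_2,\mu_3)$ by
\[
d\mu_1=i_X\Omega,\qquad d\mu_2=i_XI\Omega,\qquad d\mu_3=i_XJ\Omega ,
\]
and put $\mu_\pm=\frac12(\mu_2\pm\mu_3)$. Subscripts $1,+,-$ on a function denote its derivatives in the coordinates $(\mu_1,\mu_+,\mu_-)$. Where $X\neq0$, put $W=|X|^{-2}$ and $\eta=WX^\flat$.

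\begin{prop}[{\cite[Theorem 3.2, Proposition 4.8]{SU}}]\label{p:GH}
Where $X\ne0$, the map $\mu$ is a submersion with kernel $\R X$, and
\begin{equation}\label{e:GH}
\begin{aligned}
g&=Wh+W^{-1}\eta^2,\qquad h=(1-p^2)d\mu_1^2+2(1-p)d\mu_+^2+2(1+p)d\mu_-^2,\\
\Omega_I&=(-d\mu_1+i\,d\mu_2)\wedge\bigl(\eta+iW(d\mu_3-p\,d\mu_2)\bigr),\\
\Omega_J&=(-d\mu_1+i\,d\mu_3)\wedge\bigl(\eta+iW(p\,d\mu_3-d\mu_2)\bigr),\\
d\eta&=-2W_1\,d\mu_+\wedge d\mu_-+d\mu_1\wedge\bigl(((1+p)W)_+\,d\mu_--((1-p)W)_-\,d\mu_+\bigr).
\end{aligned}
\end{equation}
Conversely, functions $|p|<1$ and $W>0$ of $\mu$, and a connection $\eta$ satisfying the last equation, define a GK structure by these formulas. This structure is a soliton of rank one with $X_I,X_J\in\R X$ if and only if, for some constants $(a,b)\ne(0,0)$,
\begin{equation}\label{e:ab}
d\Phi=4(a\,d\mu_++b\,d\mu_-),\qquad df=2a(p-1)\,d\mu_++2b(p+1)\,d\mu_- .
\end{equation}
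\end{prop}

Our constants $a,b$ are $a_+/4,a_-/4$ in the notation of \cite{SU}. The operations $X\mapsto-X$, $I\leftrightarrow J$ and $J\mapsto-J$ send $(a,b)$ to $(-a,-b)$, $(-a,b)$ and $(b,a)$ respectively. We may therefore assume that $a>0$ and $b\ge0$. Multiplying either $g$ or $X$ by $t>0$ divides $(a,b)$ by $t$.

\section{Generalized K\"ahler-Ricci solitons}\label{s:sol}

\subsection{The rank and the dilaton equation}
The trace of \eqref{e:soliton} gives
\begin{equation}\label{e:lambda}
R=\tfrac32|\theta|^2-\Delta f,\qquad \lambda=\Delta f-|\N f|^2+|\theta|^2 .
\end{equation}
For related observations in the toric setting, see \cite[Remark 1.5, Proposition 2.9]{ABSU}.

\begin{prop}\label{p:rank}
On a four-dimensional GK soliton with $\sigma\not\equiv0$ we have $\lambda=4\,\Omega(X_I,X_J)$. The rank is at most one if and only if $\lambda=0$.
\end{prop}

\begin{proof}
We work on $M_0$. By \eqref{e:Lee}, $d\Phi=2\Omega(V_I-V_J,\cdot)$, so $V_I\Phi=2\Omega(V_I,V_J)$. Since $V_I$ preserves $\Omega^2$ and $d\log(1-p^2)=p\,d\Phi$,
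\[
-\tfrac12\Delta f=\divg V_I=V_I\log(1-p^2)=2p\,\Omega(V_I,V_J).
\]
On the other hand,
\[
\tfrac14\bigl(|\N f|^2-|\theta|^2\bigr)=g(V_I,V_J)=\Omega(KV_I,V_J)=-\Omega(X_I,X_J)-p\,\Omega(V_I,V_J).
\]
Substituting both in \eqref{e:lambda} gives the formula. In particular $\lambda=0$ if the rank is at most one.

The equations $X_J\Phi=0$ and $X_I\Phi=0$ say that $I\Omega(X_I,X_J)=0$ and $J\Omega(X_I,X_J)=0$. If also $\lambda=0$, then $X_J$ lies in the kernel of the moment map of $X_I$. This kernel is $\R X_I$ wherever $X_I\ne0$.
\end{proof}

\subsection{Reduction to flat space}\label{ss:flat}
Consider a soliton of rank one, and put $A=\frac12(1-p)e^{-f}$ and $B=\frac12(1+p)e^{-f}$. Equations \eqref{e:ab} are equivalent to $d\log A=4a\,d\mu_+$ and $d\log B=-4b\,d\mu_-$. We fix the additive constants in $\mu_\pm$, and in $f$ if $b=0$, so that
\begin{equation}\label{e:AB}
A=e^{4a\mu_+},\qquad B=e^{-4b\mu_-},\qquad e^{-f}=A+B,\qquad p=\frac{B-A}{B+A}.
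\end{equation}
Define
\[
U=e^fW,\qquad k=e^{-2f}h=4AB\,d\mu_1^2+4(A+B)(A\,d\mu_+^2+B\,d\mu_-^2).
\]
Then $(1+p)W=2BU$ and $(1-p)W=2AU$, so
\[
d\eta=-2\bigl((A+B)U_1\,d\mu_+\wedge d\mu_-+BU_+\,d\mu_-\wedge d\mu_1+AU_-\,d\mu_1\wedge d\mu_+\bigr).
\]
This is $*_kdU$ for the orientation $d\mu_1\wedge d\mu_2\wedge d\mu_3$. Hence \eqref{e:GH} takes the form \eqref{e:ansatz}, and the integrability condition $\Delta_kU=0$ reads
\begin{equation}\label{e:U}
(A+B)U_{11}+BU_{++}+AU_{--}=0 .
\end{equation}

Now write $\mu_1=\phi_+-\phi_-$ and set
\[
z=a^{-1}e^{2a(\mu_++i\phi_+)},\qquad
w=\begin{cases}b^{-1}e^{-2b(\mu_--i\phi_-)},&b>0,\\ 2(\mu_-+i\phi_-),&b=0.\end{cases}
\]
These are multivalued coordinates on the set $E_0\subset E$ obtained by removing $\{z=0\}$, and also $\{w=0\}$ if $b>0$. In these coordinates
\[
g_E=4A(d\mu_+^2+d\phi_+^2)+4B(d\mu_-^2+d\phi_-^2),\qquad \xi=\tfrac12(\partial_{\phi_+}+\partial_{\phi_-}).
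\]
It follows that $f$ and $k$ agree with \eqref{e:fk}. On invariant functions $\Delta_{g_E}=|\xi|^2\Delta_k$, so \eqref{e:U} is the Euclidean Laplace equation. The complex structures belonging to \eqref{e:ansatz} are those defined by \eqref{e:GH} and \eqref{e:AB}.

We record three consequences. First, the horizontal part of $g$ is $U$ times the part of $g_E$ orthogonal to $\xi$. Second, \eqref{e:Lee} gives
\begin{equation}\label{e:theta}
\theta=4e^f(bA\,d\mu_+-aB\,d\mu_-),
\end{equation}
which extends smoothly to $E$. Third, near a free orbit $y$ we have $|x-y(t)|^2\approx r^2+|\xi|^2t^2$, where $r$ is the Euclidean distance from $x$ to $y$. Therefore
\begin{equation}\label{e:G}
G_y\sim\frac1{2|\xi|r}\sim\frac1{2d_k(\cdot,y)},\qquad\text{and so}\qquad \Delta_kG_y=-2\pi\delta_y .
\end{equation}

\subsection{Regularity}

\begin{lemma}\label{l:reg}\leavevmode
\begin{enumerate}
\item Suppose $g,H\in C^{1,\alpha}$ and $f\in C^{2,\alpha}$ on a four-dimensional ball, and that they form a smooth soliton away from the center. Then they are smooth in harmonic coordinates.
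\item Two complete simply connected GK solitons with isomorphic nonempty open subsets are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
In harmonic coordinates \cite{DK} the equations
\[
\Delta f=|\N f|^2-\tfrac16|H|^2+\lambda,\qquad \Rc=\tfrac14H^2-\N^2f,\qquad (dd^*+d^*d)H=-d\,i_{\N f}H
\]
form an elliptic system with triangular principal symbol. In (1) they hold weakly across the center, because $g,H,f$ are $C^1$. Schauder estimates give in turn $g\in C^{2,\alpha}$, $f\in C^{3,\alpha}$ and $H\in C^{2,\alpha}$, and we iterate.

Smooth solutions of this system are real analytic, by analytic elliptic regularity. So are $I$ and $J$, being parallel for analytic connections. A local isometry between complete simply connected analytic manifolds extends to a global one \cite[Ch.~VI, \S6]{KN}. By analyticity the extension preserves $I$, $J$ and $f$.
\end{proof}

\section{Analysis of the completion}\label{s:compl}

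\subsection{A covering theorem}
We call a path $\gamma\colon[0,1)\to N$ \emph{divergent} if it eventually leaves every compact set.

\begin{thm}\label{t:cover}
Let $\iota\colon N\to Y$ be a local isometry of Riemannian three-manifolds, with both metrics denoted by $k$. Let $Z\subset N$ be closed and discrete. Let $U>0$ be smooth on $N\setminus Z$, with $\Delta_kU\le0$, and comparable to $d_k(\cdot,y)^{-1}$ near each $y\in Z$. Suppose that every divergent path in $N$ which avoids $Z$, and whose image lies in a compact subset of $Y$, has infinite length for the metric $Uk$. Then $\iota$ is a covering map.
\end{thm}

\begin{proof}
\textbf{Step 1} (Removing the poles). Enumerate $Z=\{y_j\}$. Choose a locally finite family of disjoint closed balls $D_j$ centered at $y_j$, with radii tending to zero. As $r^{-1/2}$ is integrable, we can take them so small that any two points of $\partial D_j$ are joined in $D_j\setminus\{y_j\}$ by a path of $Uk$-length at most $2^{-j}$. In $D_j$ replace $U$ by $\chi_j(U)$. Here $\chi_j$ is smooth, concave and nondecreasing, is the identity up to $1+\max_{\partial D_j}U$, and is constant near infinity. The new function $U'$ is smooth, positive and superharmonic.

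Suppose a divergent path over a compact set has finite $U'k$-length. We may assume it starts outside the balls. Successively replace the part between the first entry into a ball and the last exit from it by a short path as above. The result avoids $Z$, is divergent, lies over a compact set, and has finite $Uk$-length. This is impossible. So we may assume $Z=\emptyset$.

\medskip\noindent\textbf{Step 2} (Laplacian comparison). Fix $o\in N$. Choose $\rho>0$ such that the exponential map of $Y$ at $\iota(o)$ is defined, and is an embedding, on the closed ball of radius $4\rho$. On the image of this ball $\Rc_k\ge-3\kappa^2k$ for some $\kappa>0$. For $0<\eps\le1$ put
\[
U_\eps=1+\eps U=e^{2\varphi},\qquad \hat k=U_\eps k,\qquad r=d_{\hat k}(o,\cdot).
\]
We have $\hat k\ge k$ and $\hat k\ge\eps Uk$. By hypothesis, then, every $\hat k$-geodesic from $o$ extends to length $3\rho$. Hence $\{r\le2\rho\}$ is compact, and its points are joined to $o$ by minimizing geodesics.

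In dimension three $U_\eps^{-1}\Delta_k=\Delta_{\hat k}-\langle d\varphi,d\,\cdot\,\rangle_{\hat k}$, and the conformal change formulas give
\[
\Rc_{\hat k}+\hat\N^2\varphi-d\varphi\otimes d\varphi=\Rc_k-(\Delta_k\varphi)k-2\,d\varphi\otimes d\varphi .
\]
Superharmonicity of $U_\eps$ means that $-\Delta_k\varphi\ge2|d\varphi|_k^2$. So on $\{r<3\rho\}$ the right side is at least $-3\kappa^2k\ge-3\kappa^2\hat k$. The left side is the Bakry-\'Emery tensor with dimension parameter $4$. The Laplacian comparison theorem for this tensor \cite{Qi,WW} gives
\begin{equation}\label{e:comp}
\Delta_kr\le3\kappa\coth(\kappa r)\,U_\eps
\end{equation}
in the sense of distributions on $\{0<r<3\rho\}$. Also $|dr|_k^2=U_\eps$ almost everywhere.

\medskip\noindent\textbf{Step 3} (An integral estimate). Fix $\delta<\rho$ such that the closed $k$-ball $D$ of radius $\delta$ about $o$ is compact, and put $C=3\kappa\coth(\kappa\delta/2)$. Choose a nonincreasing $C^{1,1}$ function $\psi$ which is constant on $[0,\delta/2]$, vanishes on $[2\rho,\infty)$, and satisfies
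\[
\psi'(t)=C^{-1}\bigl(1-e^{C(2\rho-t)}\bigr)\quad\text{on }[\delta,2\rho].
\]
On this interval $\psi''+C\psi'=1$. Since $\psi\ge0$ and $\psi'\le0$, \eqref{e:comp} yields
\[
0\ge\int\psi(r)\,\Delta_kU_\eps\,dV_k=\int U_\eps\,\Delta_k\psi(r)\,dV_k\ge\int U_\eps^2\,(\psi''+C\psi')(r)\,dV_k .
\]
The set $\{r\le\delta\}$ lies in $D$, where $U_\eps$ is bounded independently of $\eps$. Therefore
\begin{equation}\label{e:L4}
\int_{\{r<2\rho\}}|dr|_k^4\,dV_k=\int_{\{r<2\rho\}}U_\eps^2\,dV_k\le C',
\end{equation}
with $C'$ independent of $\eps$.

\medskip\noindent\textbf{Step 4} (Morrey's inequality). We claim that the $k$-exponential map $\exp_o$ is defined on the ball of radius $\rho$. If not, let $\mathcal B\subset T_oN$ be the largest open ball about $0$ on which it is defined, and let $\rho_0<\rho$ be its radius. For some unit vector $e$, the geodesic $\exp_o(te)$, $0\le t<\rho_0$, is divergent.

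Since $\iota\circ\exp_o$ is the exponential map of $Y$, the map $\exp_o$ is injective on $\mathcal B$, and $\exp_o^*k$ is uniformly equivalent to the Euclidean metric. By \eqref{e:L4}, the functions $u_\eps=\min(r,2\rho)\circ\exp_o$ are bounded in $W^{1,4}(\mathcal B)$. Morrey's inequality in dimension three gives
\[
|u_\eps(t'e)-u_\eps(te)|\le C''|t'-t|^{1/4},
\]
with $C''$ independent of $\eps$. For fixed $\eps$ we have $u_\eps(t'e)=2\rho$ when $t'$ is near $\rho_0$, because $\{r\le2\rho\}$ is compact. For fixed $t<\rho_0$ we have $\limsup_{\eps\to0}u_\eps(te)\le t$. Hence $2\rho\le t+C''(\rho_0-t)^{1/4}$. Letting $t\to\rho_0$ gives a contradiction, and the claim follows.

The radius $\rho$ depends only on $\iota(o)$, and can be chosen locally uniformly on $Y$. So small geodesic balls in $Y$ are evenly covered, exactly as for a local isometry with complete domain.
\end{proof}

\subsection{Local structure near \texorpdfstring{$\bT$}{T} and near the zeros of \texorpdfstring{$X$}{X}}
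For the rest of this section, $M$ is a complete simply connected soliton of rank one with $\sigma\not\equiv0$, $a>0$ and $b\ge0$.

Since $(I-J)(I+J)=2K$, we have
\begin{equation}\label{e:muminus}
d\mu_-=g\bigl((I+J)^{-1}X,\cdot\bigr),
\end{equation}
which is smooth on $M\setminus\bT_-$. If $b=0$, then $B=1$, so $\bT_-=\emptyset$ and $d\mu_-$ is exact on $M$. Together with \eqref{e:AB}, this shows in all cases that $\mu_\pm$ are single-valued on $M_0$ and that $\mu_-$ is smooth across $\bT_+$. Let $\Gamma\subset\R$ be the group of periods of $d\mu_1$ on $M_0$.

\begin{lemma}\label{l:local}
Near each $q\in M$, a branch of $\mu$ extends to a smooth open map $\Psi$ into a transversal of $\xi$ in $E$. Moreover:
\begin{enumerate}
\item Where $X\ne0$, the map $\Psi$ is a submersion with kernel $\R X$, and \eqref{e:ansatz} holds with $U=e^f|X|^{-2}$.
\item The zeros of $X$ are isolated. If there is one, we can scale $X$ so that it generates an effective action of $S^1=\R/2\pi\Z$. Then at each zero $q$, the map $\Psi$ induces a local homeomorphism from the orbit space, and $U\sim1/(2d_k(\cdot,\Psi(q)))$.
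\item The group $\Gamma$ is generated by $\pi/a$ if $\bT_+\ne\emptyset$, together with $\pi/b$ if $\bT_-\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in M_0$ we take $\Psi=\mu$. The case $q\in\bT_-$ follows from the case $q\in\bT_+$ by replacing $J$ with $-J$. So let $q\in\bT_+$.

We have $i_X\Omega_I=-i\,d(\mu_2+i\mu_1)$. Hence $\zeta=e^{2a(\mu_2+i\mu_1)}$ is a multivalued holomorphic function off $\bT$. Near $q$, the function $|\zeta|^2=Ae^{4a\mu_-}$ is $1-p^2$ times a smooth positive function. The same is true of $|s|^2$, where $s$ is the coefficient of $\sigma_I$ in holomorphic coordinates. So $\log|\zeta/s|$ extends as a smooth pluriharmonic function, and $\zeta$ is $s$ times a holomorphic unit. Thus $\zeta$ is holomorphic near $q$, and $\Omega_0=\zeta\Omega_I$ is a nowhere vanishing holomorphic two-form there. It satisfies
\[
i_X\Omega_0=-\frac{i}{2a}\,d\zeta .
\]
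On the transversal $\{\phi_-=0\}\subset E$ we have $\zeta=az\,e^{2a\mu_-}$, so $(\zeta,\mu_-)$ are smooth coordinates across $z=0$. We take $\Psi=(\zeta,\mu_-)$. At a point of $\bT_+$ where $X\ne0$, the kernel of $d\zeta$ is spanned by $X$ and $IX$, and $d\mu_-(IX)\ne0$ by \eqref{e:muminus}. So $\Psi$ is a submersion there, and (1) follows by continuity.

Now let $q$ be any zero of $X$. The flow preserves $g$, $I$ and a holomorphic volume form near $q$, namely $\Omega_I$ or $\Omega_0$. So its linearization is a nonzero element of $\mathfrak{su}(2)$, and we scale $X$ so that the eigenvalues are $\pm i$. An isometry is determined by its one-jet, so the flow has period $2\pi$, and the scaling is the same for all zeros. In normal coordinates $v\in T_qM$ the flow is the Hopf action, and radial lines are orthogonal to $X$.

By \eqref{e:ansatz}, $d\Psi$ multiplies the length of a horizontal vector by $e^{-f}|X|$. So in $k$-normal coordinates at $\Psi(q)$ we have $\Psi=Q(v)+O(|v|^3)$, where $Q$ is quadratic and $|Q(v)|=\frac12e^{-f(q)}|v|^2$. This gives the asymptotics of $U$. It also shows that $|\Psi|$ increases along short rays, so the set $D=\{|\Psi|<\delta\}$ near $q$ is an invariant ball for small $\delta$. The map induced on $(D\setminus\{q\})/S^1$ is a proper local diffeomorphism from a connected manifold to a punctured three-ball. It is therefore a diffeomorphism. This proves (2), and the openness of $\Psi$.

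As $M$ is simply connected, $H_1(M_0)$ is generated by small loops around points of $\bT$ where $X\ne0$. At such a point of $\bT_+$ we have $d\zeta\ne0$, so $\arg\zeta=2a\mu_1$ changes by $\pm2\pi$ along the loop. This gives (3).
\end{proof}

From now on $X$ is scaled as in (2) whenever it has a zero.

\subsection{The global moment map}
Let $\hat M_0\to M_0$ be the covering with group $\Gamma$ on which $\mu_1$ is single-valued. The field $X$ lifts to a complete Killing field on it.

\begin{prop}\label{p:global}
The map $\mu$ induces a homeomorphism from the orbit space $\hat N$ of $X$ on $\hat M_0$ to $\R^3$.
\end{prop}

\begin{proof}
By Lemma \ref{l:local} the orbits are the components of the fibers of $\mu$, so they are closed. As the flow is isometric, the distance between orbits is a metric on $\hat N$. The induced map $\iota\colon\hat N\to\R^3$ is a local homeomorphism, and we use it to pull back the smooth structure and the metric $k$. The function $U$ is harmonic on $\hat N$, apart from a discrete set of poles of the kind allowed in Theorem \ref{t:cover}.

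Take a path in $\hat N$ which avoids the poles, lies over a compact subset of $\R^3$, and has finite $Uk$-length. Along it $f$ and $\Phi$ are bounded. So its horizontal lift has finite $g$-length, and the projection of the lift to $M$ converges to a point with $|p|<1$. The lift therefore converges in $\hat M_0$, and the path is not divergent. By Theorem \ref{t:cover}, $\iota$ is a covering of $\R^3$, hence a homeomorphism.
\end{proof}

Thus $U$ is a positive $k$-superharmonic function on all of $\R^3$. It is invariant under $\Gamma$, which acts by translations in $\mu_1$.

\begin{lemma}\label{l:T}
The set $\bT_+$ is nonempty, and so is $\bT_-$ if $b>0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\bT_+$. Mollify one positive arch of the cosine to get a nonzero function $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi''\ge-\chi$. Put
\[
F(\mu_+)=\iint BU\,\chi(a\mu_1)\chi(\mu_-)\,d\mu_1d\mu_- .
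\]
The left side of \eqref{e:U} is a nonpositive distribution. Integrating it against $\chi(a\mu_1)\chi(\mu_-)$ gives
\[
F''\le\iint\bigl(a^2(A+B)+A\bigr)U\,\chi(a\mu_1)\chi(\mu_-)\,d\mu_1d\mu_- .
\]
As $\mu_+\to-\infty$ we have $A/B\to0$ uniformly on the support. So eventually $F''\le4a^2F$, and hence $F\le Ce^{-2a\mu_+}$.

For fixed $(\mu_1,\mu_-)$, the horizontal lift of the half-line $\mu_+\le0$ has length $\int2\sqrt{AU}\,d\mu_+$. By Cauchy-Schwarz, the weighted average of these lengths is at most
\[
C\int_{-\infty}^0e^{2a\mu_+}F^{1/2}\,d\mu_+<\infty .
\]
So one of these half-lines avoids the poles and has a lift of finite length. The lift converges in $M$. Along it $\Phi\to-\infty$, so the limit lies in $\bT_+$.
\end{proof}

By Lemmas \ref{l:local} and \ref{l:T}, $\Gamma$ is generated by $\pi/a$, together with $\pi/b$ if $b>0$. This is exactly the ambiguity of $\phi_+-\phi_-$ on $E_0$. Hence
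\begin{equation}\label{e:orbits}
\{\text{orbits of $X$ in }M_0\}=\R^3/\Gamma=\{\text{orbits of $\xi$ in }E_0\},
\end{equation}
and $U$ is a single-valued function on $E_0$. The identification extends to a map $\pi$ from $M$ to the set of orbits in $E$, which is given locally by the maps $\Psi$.

\begin{prop}\label{p:super}
The function $U$ extends to a positive $\xi$-invariant superharmonic function on $\C^2$, and $\pi$ is surjective. On $E$, the function $U$ is harmonic away from the set $Z$ of orbits which are images of zeros of $X$. The set $Z$ is discrete in each small transversal, and $U\sim1/(2d_k(\cdot,y))$ near each $y\in Z$.
\end{prop}

\begin{proof}
The complement of $E_0$ consists of one or two complex lines, so it is a closed polar set. A positive superharmonic function extends uniquely across such a set \cite[Ch.~5]{AG}.

Let $x\in E\setminus E_0$, and take a transversal through $x$ with normal coordinates of radius $r$. A superharmonic function in dimension three is locally in $L^2$, and $r^{-2}$ is locally in $L^{4/3}$. By H\"older's inequality, $U^{1/2}r^{-2}$ is integrable near $x$. So $\int U^{1/2}dr<\infty$ along almost every ray ending at $x$. Choose such a ray in $E_0$ which avoids the poles. Its horizontal lift has finite length, so it converges to a point $q\in M$, and $\pi(q)$ is the orbit of $x$. Thus $\pi$ is surjective. The remaining assertions follow by applying Lemma \ref{l:local} at a preimage of each orbit.
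\end{proof}

\section{Construction and classification of solutions}\label{s:constr}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{t:exist}]
For $x$ in a compact set and $|y|$ large, $G_y(x)$ is comparable to $|y|^{-1}$ if $b=0$, and to $|y|^{-2}$ if $b>0$. So the sums defining $U$ converge locally uniformly away from $Z$. In types (i) and (ii) let $N$ be the orbit space of $E$. In type (i) it is the manifold $\C\times\R$. In type (ii) it is an orbifold with underlying space $S^2\times\R$, and $Z$ lies in its smooth part.

\medskip\noindent\textbf{Step 1} (The bundle). We construct a manifold $M^\circ$ with a nowhere vanishing field $X$ and a connection $\eta$ satisfying $d\eta=*_kdU$.

In type (i) with $Z=\emptyset$, take $M^\circ=N\times\R$ and $\eta=dt$. In type (i) with $Z\ne\emptyset$, the group $H_2(N\setminus Z)$ is generated by small spheres, and by \eqref{e:G} the closed form $*_kdU$ has flux $-2\pi$ through each of them. So it is the curvature of a connection on a principal circle bundle $M^\circ\to N\setminus Z$.

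In type (iii) take $M^\circ=E$ and $X=\xi$, with the smooth connection
\[
\eta_0=\frac{\tau}{a}\,d\arg z+\frac{1-\tau}{b}\,d\arg w,\qquad \tau=\frac{|z|^2}{|x|^2}.
\]
By the formulas of \S\ref{ss:flat},
\begin{equation}\label{e:eta0}
d\eta_0=2\,d\tau\wedge d\mu_1=8\tau(1-\tau)(a\,d\mu_++b\,d\mu_-)\wedge d\mu_1=*_kd\,(ab\,|x|^2)^{-1}.
\end{equation}

In type (ii) put $U'=c+\sum G_y$. This function is harmonic near $0\in\C^2$. So $*_kdU'$ has flux zero through $\{|x|=\delta\}/S^1$ for small $\delta$, and it has flux $-2\pi$ around each $y\in Z$. These spheres generate $H_2(N\setminus Z)$. Hence $*_kdU'$ is the curvature of an orbifold connection on a circle bundle with trivial isotropy representations. Let $M^\circ$ be the tensor product of this bundle with the $n$th power of $(E\to N,\eta_0)$. Since $n$ is prime to $ab$, the isotropy groups act freely on the fibers. So $M^\circ$ is a manifold.

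\medskip\noindent\textbf{Step 2} (Extension across the degeneracy locus). The metric \eqref{e:ansatz}, the function $f$ and the form \eqref{e:theta} are smooth on $M^\circ$. By Proposition \ref{p:GH}, over $E_0$ they come from a GK soliton of rank one with $\sigma\ne0$. The tensors $I,J$ are bounded, and they are parallel for connections which are smooth on $M^\circ$. They are therefore locally Lipschitz on the complement of a submanifold of codimension two. So they extend continuously, and the extensions are parallel and hence smooth. Thus $M^\circ$ is a GK soliton.

\medskip\noindent\textbf{Step 3} (Extension across the poles). We follow the method of \cite[Propositions 3.6, 3.8, 6.6]{SU}. Take $k$-normal coordinates $v$ at $y\in Z$, and put $r=|v|$ and $u=U-1/(2r)$. By \eqref{e:G}, $\Delta_ku=O(r^{-1})$ as a distribution. So $u$ is bounded, and interior estimates on annuli give $\N^ju=O(r^{-j})$.

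Let $*_0$ be the Euclidean star operator. The form $*_kdU-*_0d(1/2r)$ is closed, and its $j$th derivatives are $O(r^{-1-j})$. The radial homotopy formula gives it a primitive $\gamma$ with $\N^j\gamma=O(r^{-j})$. Over a punctured ball, the bundle with connection $\eta-\gamma$ is then isomorphic to the Hopf bundle $\R^4\setminus\{0\}\to\R^3\setminus\{0\}$. The metric
\[
g_0=\frac{|dv|^2}{2r}+2r(\eta-\gamma)^2
\]
is the flat metric on $\R^4$, with radius $s=\sqrt{2r}$. Comparison with \eqref{e:ansatz} gives $\N^j(e^{-f}g-g_0)=O(s^{2-j})$.

The function $f$ and the form $\theta$ are pulled back by the Hopf map, so they are smooth on $\R^4$. Hence $g$ and $H=-*\theta$ extend in $C^{1,1}$. By Lemma \ref{l:reg} they are smooth in harmonic coordinates, and $I,J$ extend as in Step 2. Adding one point for each $y\in Z$, we obtain a GK soliton $M$.

\medskip\noindent\textbf{Step 4} (Completeness and topology). For an invariant function $\varphi$ we have $|d\varphi|_g^2=U^{-1}|d\varphi|^2_{g_E}$. In types (ii) and (iii), $U\ge(ab\,|x|^2)^{-1}$, so $\log|x|$ is a proper Lipschitz function on $M$. In type (i) let $\varrho=(|z|^2+(\operatorname{Re}w)^2)^{1/2}$. Then $G_y\ge1/(2\varrho+2|y|)$, so $U\ge C^{-1}(1+\varrho)^{-1}$. Hence $\sqrt{1+\varrho}$ is Lipschitz. It is proper on $M$ if $Z\ne\emptyset$, and on the quotient of $M$ by $t\mapsto t+1$ if $Z=\emptyset$. So $M$ is complete in all cases.

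If $Z=\emptyset$, the topology is as stated. Otherwise $N\setminus Z$ is the quotient of a simply connected manifold by a connected group, so its orbifold fundamental group is trivial. Thus $\pi_1(M)$ is generated by a fiber, which contracts to a fixed point. The rational Gysin sequence identifies $H_2(M)=H_2(M^\circ)$ with the kernel of the Euler class on $H_2(N\setminus Z)$. The latter space has dimension $\#Z$ in type (i) and $\#Z+1$ in type (ii), and the Euler class is nonzero. This gives the value of $b_2$.

Finally, connections with the same curvature are locally gauge equivalent. So uniqueness follows from Lemma \ref{l:reg}.
\end{proof}

\begin{rmk}\label{r:scalar}
When $\lambda=0$, \eqref{e:lambda} gives $R=\frac52|\theta|^2-|\N f|^2$. In type (i) we have $f=-\log(1+|z|^2)$ and $\theta=-2e^f\,d\operatorname{Re}w$. Therefore
\[
R=\frac{10-4|z|^2}{U\,(1+|z|^2)^2}.
\]
If $c=0$ and $Z$ is finite, then $U\to0$ as $\operatorname{Re}w\to\infty$ with $|z|=2$. Hence $\inf R=-\infty$.
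\end{rmk}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{t:main}]
Conditions (1) and (2) are equivalent by Proposition \ref{p:rank}, and (3) implies (2). Rank zero is the hyperK\"ahler case. So let $M$ have rank one, and let $U$ and $Z$ be as in Proposition \ref{p:super}. By the uniqueness in Theorem \ref{t:exist}, it suffices to show that after scaling $(a,b,U)$ is of type (i), (ii) or (iii).

\medskip\noindent\textbf{Step 1} (The poles lie on free orbits). Suppose $b>0$ and $X$ has a zero $q$. If $q\in M_0$, then the poles form a nonempty discrete $\Gamma$-invariant subset of $\R^3$. So $\Gamma$ is discrete, and $a/b$ is rational.

If $q\in\bT_+$, then Lemma \ref{l:local}(2) and \eqref{e:orbits} show that distinct points of the transversal near $\Psi(q)$, off the axis $\zeta=0$, lie on distinct orbits of $\xi$. The first return map of this transversal rotates $\zeta$ by the angle $2\pi a/b$. So $a/b$ is an integer. Likewise $b/a$ is an integer if $q\in\bT_-$.

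We may therefore scale $g$ so that $a,b$ are coprime integers, and then every orbit in $Z$ is free. If instead $b=0$, we scale $g$ so that $a=1$. In that case all orbits are free.

\medskip\noindent\textbf{Step 2} (The form of $U$). By the Riesz decomposition \cite[Ch.~4]{AG}, a positive superharmonic function on $\R^4$ is a constant $c\ge0$ plus the Newtonian potential of a Radon measure. In our case the measure is $\xi$-invariant. It is supported on the orbits in $Z$, and on the origin if $b>0$. Comparing Proposition \ref{p:super} with \eqref{e:G}, we find
\[
U=c+\frac{m}{|x|^2}+\sum_{y\in Z}G_y ,
\]
where $m\ge0$, and $m=0$ if $b=0$. Convergence of the sum is the summability condition in (i) or (ii). If $b=0$, we have arrived at type (i).

Let $b>0$. By summability only finitely many orbits of $Z$ meet the unit ball. If $m=0$, then $U$ is bounded near the origin. A short radial segment in $E_0$ ending at the origin then has a horizontal lift of finite length, which converges in $M$. But $f=-\log|\xi|^2\to\infty$ along it, which is absurd. So $m>0$.

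If $Z=\emptyset$, we are still free to scale $X$. Replacing $X$ by $tX$ divides $a$ and $b$ by $t$, multiplies $x$ by $t$ and divides $U$ by $t^2$, so it leaves $m$ unchanged. We can thus arrange $abm=1$, which is type (iii).

\medskip\noindent\textbf{Step 3} (Integrality). It remains to treat $b>0$ and $Z\ne\emptyset$. The map $M/S^1\to N=E/S^1$ induced by $\pi$ is continuous, open and surjective, and it is injective over the dense set $E_0/S^1$. As $M/S^1$ is Hausdorff, this map is a homeomorphism.

At a point $q$ with $X(q)\ne0$, the map $\Psi$ identifies a slice for the action on $M$ with a slice for the action on $E$. Both stabilizers act faithfully on these slices, and by \eqref{e:orbits} they have the same generic orbits. So they have the same order. For small $\delta$, the preimage in $M$ of $\{|x|=\delta\}/S^1$ is therefore a Seifert manifold over a sphere, whose only possible exceptional fibers have orders $a$ and $b$. Its Euler number has the form $l/a+l'/b$, with $l$ prime to $a$ and $l'$ prime to $b$.

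On the other hand, the Euler number is $\pm\frac1{2\pi}\int*_kdU$. The part of $U$ which is harmonic at the origin contributes nothing to this integral. By \eqref{e:eta0}, the term $m|x|^{-2}$ contributes $abm$ times the Euler number $\pm1/(ab)$ of $S^3\to S^3/S^1$. So $n=abm=|lb+l'a|$ is a positive integer prime to $ab$. This is type (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:isom}]
The Killing fields $X_I,X_J$ are dependent, so the rank is at most one. In rank zero $g$ is hyperK\"ahler. Otherwise the universal cover $\tilde M$ is one of the solitons of Theorem \ref{t:exist}. The deck transformations preserve $X$, $\eta$, $f$, $p$ and the forms $d\mu_j$. So they act on $\R^3/\Gamma$ by translations. By \eqref{e:AB} they fix $\mu_+$, and they also fix $\mu_-$ if $b>0$.

Suppose $Z=\emptyset$. In type (i) the horizontal lift $Y$ of $\partial_{\mu_1}$ is a Killing field. In type (iii) the field $(iaz,0)=\frac12Y+\tau X$ is Killing, and $\tau$ is a function of $\mu_\pm$. In both cases this field is independent of $X$ and invariant under the deck group. This contradicts $\dim\Isom(g)\le1$.

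So $Z\ne\emptyset$. The deck group acts freely on the zeros of $X$, and hence freely on $Z$. No element translates $\mu_-$. Indeed, the iterates of such an element would produce distinct orbits $y_j\in Z$ with $|y_j|\le C(1+j)$, contradicting the summability condition in (i). So the deck group embeds in the circle $\R/\Gamma$ of translations in $\mu_1$. Since it acts freely on the closed discrete set $Z$, it is finite, and hence cyclic.
\end{proof}

\end{document}
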